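# The equivariant dual Steenrod algebra for cyclic and dihedral groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every finite cyclic or dihedral group and every prime $p$, we split $H\underline{\mathbb Z}\wedge H\underline{\mathbb Z}$ and $H\underline{\mathbb F}_p\wedge H\underline{\mathbb F}_p$ into explicit finite modules. One $O(2)$-equivariant formula covers all these groups. For cyclic groups, every mod $p$ summand has at most two representation cells. We deduce that, for an arbitrary finite group, the mod $p$ dual Steenrod algebra is free if and only if a Sylow $p$-subgroup has order at most two.

## 1. Introduction

Fix a prime $p$. Write $\mathbf Z=H\underline{\mathbb Z}_{(p)}$ and $\mathbf F=H\underline{\mathbb F}_p$ for the Eilenberg–Mac Lane spectra of the constant Mackey functors. Following Hill [Hi], call an $\mathbf F$-module *free* if it is a wedge of modules $\mathbf F\wedge G_+\wedge_KS^V$, with $V$ a virtual representation of $K$. Call it *projective* if it is a retract of a free module. The central test case is the dual Steenrod algebra $\mathbf F\wedge\mathbf F$, which controls the stable operations in Bredon cohomology and the Adams spectral sequence.

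**Previous results.** Milnor [Mi] computed it for the trivial group, and Hu–Kriz [HK] for $C_2$. In both cases it is free. Sankar–Wilson [SW] and Hu–Kriz–Somberg–Zou [HKSZ] computed it for $C_p$ with $p$ odd, where it is not free. To my knowledge, it has not been computed explicitly for any group of order divisible by $p^2$. The following partial results are known.

* For $p$-groups, Sankar [Sa] splits it in terms of the homology of Steinberg summands of equivariant classifying spaces.
* Georgakopoulos [Ge] computes the Borel version for $C_{2^n}$. He also shows that the test module in the Hu–Kriz method is not flat for $C_4$.
* Hill–Hopkins [HH] express $\mathbf F_\star\mathbf Z$ for $C_{2^n}$ as a Tor group of graded Mackey functors, and evaluate it for $n=1$.
* Pan [Pa] computes the integer-graded operations for $C_{p^n}$. Bhattacharya–Waugh–Zeng–Zou [BWZZ] construct families of operations for all finite groups.

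**New results.** Let $\mathbb O=O(2)=\mathbb T\rtimes\Gamma$, where $\mathbb T$ is the circle and $\Gamma$ is generated by complex conjugation. Inside $\mathbb O$, the symbol $C_n$ always denotes a subgroup of $\mathbb T$. Let $\lambda_r$ be $\mathbb C$ with $z\in\mathbb T$ acting by $z^{p^r}$, and let $\rho$ be $\mathbb C$ with trivial $\mathbb T$-action. On both, $\Gamma$ acts by conjugation.

The $p$th power map is an $\mathbb O$-map $\theta_r\colon S^{\lambda_r}\to S^{\lambda_{r+1}}$. For $r\ge0$ put
$$\delta_r=\lambda_r-\lambda_{r+1},\qquad M_r=\operatorname{cofib}(\theta_r\colon S^{\delta_r}\to S^0).$$
The underlying spectrum of $M_r$ is the mod $p$ Moore spectrum.

Let $\psi\colon\mathbb O\to\mathbb O$ be the $p$th power on $\mathbb T$ and the identity on $\Gamma$. Thus $\psi^*\rho=\rho$ and $\psi^*\lambda_r=\lambda_{r+1}$. For $i\ge1$ define
$$W_{i,0}=p^{i-1}\rho+(p^i-p^{i-1}-1)\lambda_0,\qquad W_{i,r+1}=\psi^*W_{i,r}+p^r(p-1)(p^i-1)\lambda_0 .$$
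If $m\geq1$ has base $p$ expansion $\sum c_rp^r$, put $W_i(m)=\sum c_rW_{i,r}$. Let $v(m)$ be the $p$-adic valuation of $m$.

**Theorem A.** *Let*
$$X=\bigwedge_{i\ge1}\Big(S^0\vee\bigvee_{m\ge1}S^{W_i(m)}\wedge M_{v(m)}\Big).$$
*There is an $\mathbb O$-equivariant map of left $\mathbf Z$-modules $f\colon\mathbf Z\wedge X\to\mathbf Z\wedge\mathbf Z$ that is an equivalence on every finite subgroup. Consequently, for every finite cyclic or dihedral group, including the Klein four-group,*
$$\mathbf F\wedge\mathbf F\simeq\mathbf F\wedge(S^0\vee S^1)\wedge X$$
*as left $\mathbf F$-modules.*

The infinite smash product is the colimit along the summands $S^0$. For $G=C_p$ this is the Sankar–Wilson formula, which our proof does not use.

Theorem A also determines the integral $H\underline{\mathbb Z}\wedge H\underline{\mathbb Z}$: the complement of its unit summand is rationally trivial, hence is the wedge of its $p$-localizations. Dually, the stable mod $p$ operations of any degree $V\in RO(G)$ are
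$$[\mathbf F,\Sigma^V\mathbf F]^G\cong\mathbf F_G^V(X)\oplus\mathbf F_G^{V-1}(X).$$

The smash products in $X$ can be split further. Let $\mathbf m=(m_1,m_2,\dots)$ range over the nonzero, finitely supported sequences of nonnegative integers. Put $W(\mathbf m)=\sum_{m_i\ne0} W_i(m_i)$. List the valuations of the nonzero entries as $r=r_1\le r_2\le\dots\le r_l$, and let $k$ be the number of these equal to $r$. Let $\underline B_r\subset\underline{\mathbb F}_p$ be the Mackey functor that is $0$ at subgroups containing $C_{p^{r+1}}$ and $\mathbb F_p$ at all others.

**Theorem B.** *(1) For $p$ odd and $G\subset\mathbb O$ finite,*
$$\mathbf Z\wedge\mathbf Z\simeq\mathbf Z\vee\bigvee_{\mathbf m}\ \bigvee_{S\subset\{2,\dots,l\}}\Sigma^{W(\mathbf m)+\delta_r+\sum_{j\in S}(1+\delta_{r_j})}H\underline B_r .$$

*(2) For $p=2$ and $G\subset\mathbb T$ finite, with $\sigma_r$ the sign representation of $C_{2^{r+1}}$,*
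$$\mathbf F\wedge\mathbf F\simeq\mathbf F\wedge\Big(S^0\vee S^1\vee\bigvee_{\mathbf m}(S^0\vee S^1)^{\wedge l}\wedge\mathbb T_+\wedge_{C_{2^{r+1}}}S^{W(\mathbf m)+k(\sigma_r-1)}\Big).$$

For cyclic $G$, each summand of $\mathbf F\wedge\mathbf F$ is therefore a suspension of $\mathbf F$, of the cone of $\theta_r$, or of the cone of an Euler class $a_{\lambda_{r+1}}$. All its $RO(G)$-graded homotopy groups are thus built from kernels and cokernels of these elements acting on the homology of a point. Part (2) says that freeness at $p=2$ is restored if cells may be induced to the circle.

**Theorem C.** *For any finite group $G$, the following are equivalent:*

1. *$\mathbf F\wedge\mathbf F$ is free;*
2. *$\mathbf F\wedge\mathbf F$ is projective;*
3. *a Sylow $p$-subgroup of $G$ has order at most $2$.*

Nevertheless, for cyclic and dihedral groups we obtain a flat Hopf algebroid after enlarging the grading. This gives an Ext description of the Adams $E_2$-term (Corollary 7.1).

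These theorems describe module structures. We construct multiplicative generators and compute their geometric fixed points, but we do not give a full presentation of the $RO(G)$-graded ring or its coproduct.

**Method.** We work over $\mathbb O$ because $\mathbb O/C_p\cong\mathbb O$. We inflate a generator along this quotient, correct it by a transfer, and divide by a power of an Euler class. The result is the next generator. One calculation with Laurent series shows that the division is possible, and the same self-similarity proves that $f$ is an equivalence.

The shape of $X$ is modeled on [SW]. The cofibers $M_r$ were suggested by the calculation of Hesselholt–Madsen for truncated polynomial algebras [HM].

## 2. Preliminaries

All equivariant spectra are genuine; see [LMS]. We write $\Phi^K$ for geometric fixed points and $a_V\colon S^0\to S^V$ for the Euler class. We suppress signs caused by reordering sphere coordinates, since they do not affect any assertion about bases or equivalences.

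Put $C=C_p=\ker\psi$ and $D=C\rtimes\Gamma$. A finite $p$-subgroup of $\mathbb O$ that does not contain $C_{p^{r+1}}$ is conjugate into $C_{p^r}\rtimes\Gamma$.

### 2.1. Inflation

For a compact Lie group $G$ and $R=\mathbb Z_{(p)}$ or $\mathbb F_p$, the spectrum $H\underline R$ is the connective cover of $F(EG_+,HR)$. It is a commutative algebra in $G$-spectra, and in integer degrees it represents the cohomology of orbit spaces. For connective $Y$,
$$[Y,H\underline R]^G=H^0(Y_{hG};R)=\operatorname{Hom}_{\pi_0G}(\pi_0^{\{1\}}Y,R).\tag{2.1}$$

Pullback along a quotient $q\colon G\to G/N$ preserves connectivity. So we get multiplicative *inflation* maps $q^*H\underline R\to H\underline R$, compatible with composition and restriction. On homotopy groups one sees that the adjoint $H\underline R\to(H\underline R)^N$ is an equivalence. Likewise, inflation is an equivalence on subgroups meeting $N$ trivially.

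The next lemma is known; compare [Kr].

**Lemma 2.1.** *(a) If a finite group $K$ is not a $p$-group, then $\Phi^K\mathbf Z=0$.*

*(b) If $K\subset\mathbb O$ is a finite $p$-group containing $C_{p^2}$, then $\Phi^K\psi^*\mathbf Z\to\Phi^K\mathbf Z$ is an equivalence.*

*Proof.* (a) The transfer of $1$ from a Sylow $p$-subgroup is a unit, and $\Phi^K$ kills it.

(b) The group $C$ consists of $p$th powers, so it lies in the Frattini subgroup of $K$. Proper subgroups of $K$ therefore have proper images in $K/C$. Hence the space $\widetilde E\mathcal P$ defining $\Phi^K$ is pulled back from the one defining $\Phi^{K/C}$. The projection formula gives
$$\Phi^K\mathbf Z\simeq(\widetilde E\mathcal P\wedge\mathbf Z^C)^{K/C}.$$
The map in question is then induced by the equivalence $\mathbf Z\to\mathbf Z^C$. ∎

### 2.2. The duals of the $M_r$

Let $\mathbf B_r=\mathbf Z\wedge\Sigma M_r^\vee$, where $\vee$ in the exponent denotes the dual. There is a cofiber sequence
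$$\mathbf Z\xrightarrow{\theta_r}\Sigma^{-\delta_r}\mathbf Z\longrightarrow\mathbf B_r\xrightarrow{\partial}\Sigma\mathbf Z,$$
and $\mathbf Z\wedge M_r\simeq\Sigma^{\delta_r}\mathbf B_r$.

The finite spectrum $S^{-\delta_r}$ is connective, because all its geometric fixed points are. By (2.1), its underlying orientation gives a module map $\upsilon_r\colon\Sigma^{-\delta_r}\mathbf Z\to\mathbf Z$ with $\upsilon_r\theta_r=p$. On cofibers we obtain
$$\iota_r\colon\mathbf B_r\to\mathbf Z/p=\mathbf F .$$
The mod $p$ reduction of $\partial$ is $\beta\iota_r$, where $\beta$ is the Bockstein. By (2.1), inflation $\psi^*\mathbf B_r\to\mathbf B_{r+1}$ commutes with the maps $\iota$.

**Lemma 2.2.** *Let $K\subset\mathbb O$ be finite, and put $N=C_{p^{r+1}}$.*

*(a) If $K\not\supset N$, then $\upsilon_r$ and $\iota_r$ are $K$-equivalences.*

*(b) If $K\supset N$, then the $K/N$-spectrum $\mathbf B_r^N$ is zero.*

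*(c) If $K\supset C_{p^{r+2}}$, then $\Phi^KM_r=0$.*

*In particular, $\mathbf B_r\simeq H\underline B_r$ on finite subgroups.*

*Proof.* (a) By Lemma 2.1(a) it suffices to check on $C_{p^r}\rtimes\Gamma$. There $\lambda_r=\lambda_{r+1}$ and $\upsilon_r=1$.

(b) The map $\theta_r\colon S^{\lambda_r}\to S^{\lambda_{r+1}}$ is the quotient by $N$. Since $\mathbf Z$ represents the cohomology of orbit spaces, $F(\theta_r,\mathbf Z)^N$ is an equivalence. Now suspend by $\lambda_{r+1}$, on which $N$ acts trivially.

(c) Here $\lambda_r^K=\lambda_{r+1}^K=0$, so $\Phi^K\theta_r$ is the identity of $S^0$. ∎

### 2.3. The computations of Milnor and Hu–Kriz

Until §7, the symbol $\star$ ranges over $RO(\Gamma)$, and all power series are homogeneous. Put
$$\mathbb M=\pi_\star^\Gamma\mathbf F,\qquad A=\pi_\star^\Gamma(\mathbf F\wedge\mathbf Z),\qquad\mathcal A=\pi_\star^\Gamma(\mathbf F\wedge\mathbf F).$$
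For $p=2$, let $a,u\in\mathbb M$ be the Euler and orientation classes of the sign representation. For odd $p$, put $a=u=0$. Braces denote a free module on the listed elements.

Let $E=S(\infty\lambda_0)$. We use the following facts about the $\Gamma$-spaces $E/\mathbb T=\mathbb{CP}^\infty$ and $L=E/C$. For $p=2$ they are due to [HK]; see also [Ge, §§1, 4]. For odd $p$ they follow from [Mi] by taking eigenspaces for $\Gamma$.

Real line bundles have Thom classes in $\mathbf Z$-cohomology, and
$$\mathbf F^{-\star}(\mathbb{CP}^\infty)=\mathbb M[[t]],\qquad \mathbf F^{-\star}(L)=\mathbb M[[t]]\{1,\epsilon\},\qquad\beta\epsilon=t,\qquad\epsilon^2=a\epsilon+ut .$$
Here $t$ is the Euler class, $|t|=-\rho$, and $|\epsilon|=1-\rho$. The same descriptions hold for any $\mathbf F$-algebra.

In $(\mathbf F\wedge\mathbf F)^{-\star}(L)$, write $t,\epsilon$ for the images of these classes under the left unit, and $x,\epsilon'$ for their images under the right unit. The conjugate Milnor generators are defined by
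$$t=\sum_{j\ge0}\zeta_jx^{p^j},\qquad\epsilon=\epsilon'+\sum_{j\ge0}\tau_jx^{p^j}.\tag{2.2}$$
Here $\zeta_0=1$, $|\zeta_j|=(p^j-1)\rho$ and $|\tau_j|=|\zeta_j|+1$. The right unit sends $u$ to $u+a\tau_0$, and
$$\tau_j^2=a\tau_{j+1}+u\zeta_{j+1}.$$
The monomials in the $\zeta_j$ $(j\ge1)$ and the $\tau_j$ $(j\ge0)$, square-free in the latter, form a left $\mathbb M$-basis of $\mathcal A$.

This basis is usually stated for the unconjugated generators. The two versions are equivalent by a triangular change of polynomial generators and the following observation, which we use again below.

$(*)$ *Suppose a graded-commutative $P$-algebra has as basis the square-free monomials in odd elements $v_j$, and that $v_j^2\in P+\sum_kPv_k$. Then the square-free monomials in any invertible $P$-linear transform of the $v_j$ also form a basis.*

Indeed, the associated graded for word length is an exterior algebra.

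Let $\beta$ and $\beta'$ be the Bocksteins of the left and right factors. Applying these derivations to (2.2) gives
$$\beta\tau_j=\zeta_j,\qquad\beta\zeta_j=\beta'\zeta_j=0,\qquad\beta'\tau_0=-1,\qquad\beta'\tau_j=0\quad(j\ge1).$$
Hence $A=\ker\beta'\subset\mathcal A$ has as basis the monomials not involving $\tau_0$.

## 3. The Tate square

Put $\widetilde E=S^{\infty\lambda_0}$. For an $\mathbb O$-spectrum $Y$, put $Y^h=F(E_+,Y)$ and $Y^t=\widetilde E\wedge Y^h$. There is a pullback square [GM]
$$\begin{array}{ccc}Y&\longrightarrow&\widetilde E\wedge Y\\ \downarrow&&\downarrow\\ Y^h&\longrightarrow&Y^t .\end{array}\tag{3.1}$$
The isotropy groups of $E$ are trivial or conjugate to $\Gamma$. So an $\mathbb O$-map that is a $\Gamma$-equivalence induces an equivalence on the bottom row and on the horizontal fibers.

Write $\Phi Y=(\widetilde E\wedge Y)^C$, regarded as a genuine spectrum for $\Gamma=D/C$. This is the symmetric monoidal functor of geometric $C$-fixed points. Its homotopy is $\pi_\star\Phi Y=\pi_\star^D(\widetilde E\wedge Y)$.

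Let $R$ be $\mathbf F$, $\mathbf F\wedge\mathbf Z$ or $\mathbf F\wedge\mathbf F$, and put $R_\star=\pi^\Gamma_\star R$. Inflation along $\mathbb O\to\Gamma$ identifies $\pi_\star^{\mathbb O}R^h$ and $\pi_\star^DR^h$ with the $R$-cohomology of $\mathbb{CP}^\infty$ and of $L$.

The Real line bundle associated to $\lambda_k$ has a Thom class $U_k\in\pi^{\mathbb O}_{\lambda_k-\rho}\mathbf F^h$. It restricts to $1$ on $\Gamma$, so it is invertible. We have $t=a_{\lambda_0}U_0$. For $k\ge1$, the class $U_k$ restricts to $1$ in $\pi_0^D\mathbf F^h=\mathbb F_p$. Since passing to $R^t$ inverts $a_{\lambda_0}$,
$$\pi_\star^{\mathbb O}R^h=R_\star[[t]],\qquad\pi_\star^{\mathbb O}R^t=R_\star((t)),\qquad\pi_\star^DR^t=R_\star((t))\{1,\epsilon\}.\tag{3.2}$$
The maps between these are the evident inclusions.

Put $b=t^{-1}$ and $s=\epsilon/t$. Then $|b|=\rho$, $|s|=1$, and
$$\beta b=0,\qquad\beta s=1,\qquad s^2=(as+u)b .$$

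**Lemma 3.1.** *(a) The ring $\pi_\star\Phi\mathbf F$ maps isomorphically onto $\mathbb M[b]\{1,s\}\subset\pi_\star^D\mathbf F^t$.*

*(b) The $\Phi\mathbf Z$-module $\Phi\mathbf F$ is free on $1,s$. The $\Phi\mathbf Z$-module $\Phi\mathbf B_0$ is free on two classes that $\iota_0$ sends to $b,s$.*

*Proof.* (a) Let $Q$ be the common cofiber of $\mathbf F^C\to\Phi\mathbf F$ and $(\mathbf F^h)^C\to(\mathbf F^t)^C$. The second map is injective on homotopy, and so is $\mathbf F^C\to(\mathbf F^h)^C$. We obtain a short exact sequence
$$0\to\mathbb M\to\pi_\star\Phi\mathbf F\to\pi_\star Q=\mathbb M((t))\{1,\epsilon\}/\mathbb M[[t]]\{1,\epsilon\}\to0,$$
and $\pi_\star\Phi\mathbf F$ injects into $\pi_\star^D\mathbf F^t$.

For a nonzero actual representation $V$ of $\Gamma$,
$$\pi_V^D\mathbf F^h=\widetilde H^0((S^V\wedge L_+)/\Gamma;\mathbb F_p)=0.$$
So the injection is onto in these degrees. Its image thus contains $b^k$ and $sb^{k-1}$ for $k\ge1$. These map to a basis of $\pi_\star Q$, which proves (a).

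(b) Put $\Lambda=\pi_\star\Phi\mathbf Z$. We have $p=\operatorname{tr}_\Gamma^D(1)=0$ in $\Lambda$. Therefore, for every $Y$,
$$\pi_\star\Phi(\mathbf Z\wedge Y)=\ker\beta\subset\pi_\star\Phi(\mathbf F\wedge Y).\tag{3.3}$$
The identity $\omega=\beta(s\omega)+s\beta\omega$ now gives $\pi_\star\Phi\mathbf F=\Lambda\oplus s\Lambda$. It also gives $(b,s)=b\Lambda\oplus s\Lambda$, because $s\omega$ is divisible by $b$ when $\omega$ lies in the ideal $(b,s)$.

By Lemma 2.2, $\iota_0$ is a $\Gamma$-equivalence and $\mathbf B_0^C=0$. So $\Phi\mathbf B_0\to\Phi\mathbf F\to Q$ is an equivalence. Hence $\pi_\star\Phi\mathbf B_0$ embeds as a $\Lambda$-submodule that is additively complementary to $\mathbb M$. It contains $b$ and $s$, since $\mathbb M_\rho=\mathbb M_1=0$. It therefore contains the complement $(b,s)$, and must equal it. ∎

Put
$$\Omega=\pi_\star\Phi(\mathbf F\wedge\mathbf Z),\qquad\Omega_{\mathbb Z}=\pi_\star\Phi(\mathbf Z\wedge\mathbf Z)=\ker\beta,\qquad Y_r=\mathbf B_r\wedge\mathbf Z.$$
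By Lemmas 2.2 and 3.1, the maps $\iota_r$ identify
$$\pi_\star\Phi Y_0=b\Omega_{\mathbb Z}\oplus s\Omega_{\mathbb Z},\qquad\pi_\star\Phi Y_r=\Omega_{\mathbb Z}\oplus s\Omega_{\mathbb Z}=\Omega\quad(r\ge1).\tag{3.4}$$
For $r=0$ this uses that $b$ is not a zero divisor on $\Omega$, which we now check.

In $\pi_\star\Phi(\mathbf F\wedge\mathbf F)$, write $b,s$ for the classes from the left factor and $w,s'$ for those from the right. By Lemma 3.1(a), this ring is $\mathcal A[b,w]\{1,s,s',ss'\}$, where $\mathcal A$ acts by inflation. Put $y=s'+\tau_0$, so that $\beta'y=0$ and $\beta y=1$. Taking the kernel of $\beta'$ gives
$$\Omega=A[b,w]\{1,s,y,sy\},\qquad y^2=a(wy+\tau_1)+u(w+\zeta_1).\tag{3.5}$$

We call the $A$-algebra map $\Omega\to A((t))\{1,\epsilon\}$ from (3.1) *expansion*. By (2.2), $x=t+O(t^2)$, and expansion is given by
$$b\mapsto t^{-1},\qquad s\mapsto\epsilon t^{-1},\qquad w\mapsto x^{-1},\qquad y\mapsto x^{-1}\Big(\epsilon-\sum_{j\ge1}\tau_jx^{p^j}\Big).$$

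## 4. The calculation

Define elements of $\Omega$ by $n_0=1$, $y_0=y$, and
$$n_j=w^{p^j-p^{j-1}}n_{j-1}+\zeta_j,\qquad y_j=w^{p^j-p^{j-1}}y_{j-1}+\tau_j\qquad(j\ge1).$$
Induction gives $\beta y_j=n_j$ and $y_j^2=ay_{j+1}+un_{j+1}$. Put $\hat y_j=y_j-sn_j$ for $j\geq 0$.

For $i\ge1$, with $q=p^{i-1}$, put
$$d_i=w^q-bn_{i-1},\qquad N_i=n_i-b^{p-1}n_{i-1}^p,\qquad\hat h_i=\hat y_i-d_i^{p-1}\hat y_{i-1}.$$
The elements $\hat y_j,d_i,N_i,\hat h_i$ are killed by $\beta$, so they lie in $\Omega_{\mathbb Z}$. Finally put
$$z_i=sd_i-b\hat y_{i-1}=sw^q-by_{i-1},\qquad h_i=sN_i+\hat h_i.\tag{4.1}$$
Then $\beta z_i=d_i$ and $\beta h_i=N_i$. Substitution gives
$$bN_i=d_i^p-d_{i+1},\qquad bh_i=d_i^{p-1}z_i-z_{i+1}.\tag{4.2}$$

By (2.2), the expansions of $d_i$ and $z_i$ are tails of the Milnor series:
$$d_i\mapsto t^{-1}x^{-q}\sum_{j\ge i}\zeta_jx^{p^j},\qquad z_i\mapsto t^{-1}x^{-q}\sum_{j\ge i}\tau_jx^{p^j}.$$
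Put $k_i=p^i-p^{i-1}-1$. We have $k_{i+1}>pk_i$ and $pk_i+1=(p-1)(p^i-1)$. So (4.2) shows that the following four expansions lie in $A((t))$ and have the stated leading terms:
$$\begin{aligned}d_i&\mapsto t^{k_i}(\zeta_i+O(t)),&N_i&\mapsto t^{(p-1)(p^i-1)}(\zeta_i^p+O(t)),\\ z_i&\mapsto t^{k_i}(\tau_i+O(t)),&h_i&\mapsto t^{(p-1)(p^i-1)}(\tau_i\zeta_i^{p-1}+O(t)).\end{aligned}\tag{4.3}$$

Let $\mathcal S_i$ consist of the following elements, for all $c\ge0$:
$$N_i^cd_i^k\quad(0\le k\le p-1),\qquad N_i^cd_i^k\hat y_{i-1}\quad(0\le k\le p-2),\qquad N_i^c\hat h_i .$$

**Proposition 4.1.** *(a) The products $\prod_{i\ge1}\omega_i$, with $\omega_i\in\mathcal S_i$ and almost all $\omega_i=1$, form a basis of $\Omega$ over $\pi_\star\Phi\mathbf F$. Equivalently, they form a basis of $\Omega_{\mathbb Z}$ over $\Lambda$.*

*(b) Expansion is injective.*

*Proof.* (a) First work modulo $(b,s)$, in the ring $A[w]\{1,y\}$. By $(*)$, an $\mathbb M$-basis is given by the monomials in $w$, the $n_j$ $(j\ge1)$ and the $y_j$ $(j\ge0)$, square-free in the $y_j$. The formula for $y_j^2$ shows that the monomials without $w$ span a subring. The whole ring is polynomial in $w$ over this subring.

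Modulo $(b,s)$ we have
$$d_i=w^q,\qquad N_i=n_i,\qquad\hat y_{i-1}=y_{i-1},\qquad\hat h_i=y_i-w^{(p-1)q}y_{i-1}.$$
The terms of highest $w$-degree in the elements of $\mathcal S_i$ are therefore
$$\pm\, n_i^c\,w^{kp^{i-1}}y_{i-1}^\nu\qquad(c\ge0,\quad 0\le k\le p-1,\quad \nu\in\{0,1\}),$$
each occurring once. By uniqueness of base $p$ expansions, the highest terms of the products run exactly once through the monomial basis, up to sign. Induction on $w$-degree shows that the products form a basis modulo $(b,s)$.

The products define a map from a free $\Phi\mathbf F$-module to $\Phi(\mathbf F\wedge\mathbf Z)$. Modulo $b$, it induces a map of free $\mathbb M\{1,s\}$-modules, where now $s^2=0$. This map is an isomorphism modulo $s$, hence an isomorphism. So the cofiber $Q'$ of the original map satisfies $b\colon\Sigma^\rho Q'\simeq Q'$. But $Q'$ is connective and $\Sigma^\rho$ raises connectivity, so $Q'=0$.

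The statement over $\Lambda$ is equivalent because $\Omega=\Omega_{\mathbb Z}\oplus s\Omega_{\mathbb Z}$ and $\pi_\star\Phi\mathbf F=\Lambda\oplus s\Lambda$.

(b) In $\mathcal S_i$, replace $\hat y_{i-1}$ by $z_i$ and $\hat h_i$ by $h_i$. By (a) and (4.1), the resulting products span $\Omega[b^{-1}]$ over $\mathbb M[t^{\pm1}]\{1,\epsilon\}$. By (4.3), their expansions lie in $A((t))$, and their leading coefficients are distinct basis monomials of $A$. The expansions are thus linearly independent over $\mathbb M[t^{\pm1}]\{1,\epsilon\}$. So expansion is injective on $\Omega[b^{-1}]$, which contains $\Omega$. ∎

From now on we identify elements of $\Omega$ with their expansions. For $\phi_0,\phi_1\in A((t))$, write $\partial_\epsilon(\phi_0+\epsilon\phi_1)=\phi_1$.

**Lemma 4.2.** *For $i\ge1$ and $r\ge0$,*
$$z_i\in\partial_\epsilon(s\Omega_{\mathbb Z}),\qquad h_iN_i^{p^r-1}-\tau_i\zeta_i^{p^r-1}\in\partial_\epsilon\Omega .$$

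*Proof.* By (4.1) and the formula for $s^2$,
$$s(ad_i-\hat y_{i-1})=\epsilon z_i-ud_i.$$
This proves the first claim.

The group $J=\partial_\epsilon\Omega$ is a module over the ring $\Omega\cap A((t))$. That ring contains $A[b,w]$, $z_1$ and $h_i$. It therefore suffices to show that $N_i-\zeta_i$ and $h_i-\tau_i$ lie in $J$.

The module $J$ contains $b=\partial_\epsilon s$, $w=\partial_\epsilon y$ and $z_1$. It follows that $N_i-\zeta_i\in(b,w)A[b,w]\subset J$.

Put $\tilde y_j=y_j-w^{p^j-1}y\in A[w]$. Then $z_i=w^{q-1}z_1-b\tilde y_{i-1}$, and (4.2) becomes
$$h_i=\frac{d_i^{p-1}w^{q-1}-w^{pq-1}}{b}\,z_1+\tilde y_i-d_i^{p-1}\tilde y_{i-1}.$$
The fraction lies in $A[b,w]$. Modulo $(b,w)A[b,w]$ we have $\tilde y_i\equiv\tau_i$ and $d_i\equiv0$. Hence $h_i-\tau_i\in J$. ∎

## 5. Construction of the generators

In the next two lemmas, $W'$ is a sum of $n$ representations chosen from $\rho,\lambda_1,\lambda_2,\dots$. Its restriction to $D$ is $n\rho$. Let $U_{W'}$ be the corresponding product of Thom classes, which restricts to $1$ on $D$.

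For $\gamma\in\pi^{\mathbb O}_{W'+1}(\widetilde E\wedge Y_r)$, write $\Phi\gamma\in\Omega_{n\rho+1}$ for its restriction to $D$. Since $\iota_r$ is a $\Gamma$-equivalence, (3.2) applies to $Y_r$ with $R_\star=A$.

**Lemma 5.1 (transfer).** *Let $\omega\in\pi_{(n-1)\rho+2}\Phi Y_r$. There is a class $\gamma\in\pi^{\mathbb O}_{W'+1}(\widetilde E\wedge Y_r)$ such that $\Phi\gamma=\partial_\epsilon\omega$, and $\Phi^K\gamma=0$ for every finite $K\supset C_{p^2}$.*

*Proof.* We have $S(\lambda_1)=\mathbb O/D$. The cofiber sequence $S(\lambda_1)_+\to S^0\to S^{\lambda_1}$ therefore gives a natural exact sequence
$$\pi_V^{\mathbb O}\xrightarrow{\mathrm{res}}\pi_V^D\xrightarrow{\mathrm{tr}}\pi^{\mathbb O}_{V+\lambda_1-1}\xrightarrow{a_{\lambda_1}}\pi^{\mathbb O}_{V-1}.$$
For a ring spectrum, $\mathrm{tr}$ is linear over the $\mathbb O$-equivariant homotopy ring.

Apply this to $\mathbf F^h$. The class $1$ is a restriction and $\epsilon$ is not. So $\mathrm{tr}(1)=0$, and $\mathrm{tr}(\epsilon)$ is a nonzero element of $\pi^{\mathbb O}_{\lambda_1-\rho}\mathbf F^h=\mathbb F_pU_1$.

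Now take $V=W'+2-\lambda_1$. By naturality and linearity, the image of $\mathrm{tr}(\omega)$ in the homotopy of $Y_r^t$ is $\kappa\,U_{W'}\partial_\epsilon\omega$ for some $\kappa\in\mathbb F_p^\times$. Put $\gamma=\kappa^{-1}\mathrm{tr}(\omega)$. Proposition 4.1(b) gives $\Phi\gamma=\partial_\epsilon\omega$. Finally, $a_{\lambda_1}\gamma=0$, and $\Phi^Ka_{\lambda_1}$ is invertible when $K\supset C_{p^2}$. ∎

**Lemma 5.2 (division).** *Let $\gamma\in\pi^{\mathbb O}_{W'+1}(\widetilde E\wedge Y_r)$. Suppose that $\Phi\gamma=t^k(\alpha+O(t))$, with $k\geq0$ and $\alpha\in A$. Then there is a class $g\in\pi^{\mathbb O}_{W'+k\lambda_0+1}Y_r$ such that $a_{\lambda_0}^kg$ maps to $\gamma$ and $g|_\Gamma=\alpha$.*

*Proof.* By (3.2), restriction from $\mathbb O$ to $D$ is injective on the homotopy of $Y_r^t$ in this degree. So the image of $a_{\lambda_0}^{-k}\gamma$ there is $U_{W'}U_0^k(\alpha+O(t))$. This comes from $Y_r^h$, and (3.1) gives a common lift $g$. Restriction to $\Gamma$ sends $t$ to $0$ and each Thom class to $1$, so $g|_\Gamma=\alpha$. ∎

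**Proposition 5.3.** *For $i\ge1$ and $r\ge0$ there are classes*
$$g_{i,r}\in\pi^{\mathbb O}_{W_{i,r}+1}Y_r=[S^{W_{i,r}}\wedge M_r,\mathbf Z\wedge\mathbf Z]^{\mathbb O}$$
*with the following properties.*

1. *$g_{i,r}|_\Gamma=\tau_i\zeta_i^{p^r-1}$.*
2. *$\Phi g_{i,0}=z_i$ and $\Phi g_{i,r+1}=h_iN_i^{p^r-1}$.*
3. *For finite $K\supset C_{p^2}$, we have $\Phi^Kg_{i,r+1}=\Phi^K(\operatorname{inf}g_{i,r})$, where $\operatorname{inf}$ is inflation along $\psi$.*

*Proof.* Take $W'=p^{i-1}\rho$. By (3.4) and Lemmas 4.2 and 5.1, there is a class $\gamma$ for $Y_0$ with $\Phi\gamma=z_i$. By (4.3), Lemma 5.2 applies with $k=k_i$ and $\alpha=\tau_i$. It gives $g_{i,0}$.

Suppose $g_{i,r}$ is constructed, and take $W'=\psi^*W_{i,r}$. Then $\operatorname{inf}g_{i,r}$ lies in $\pi^{\mathbb O}_{W'+1}Y_{r+1}$. The restriction of $\psi$ to $D$ is the projection onto $\Gamma$. So property (1) gives
$$\Phi(\operatorname{inf}g_{i,r})=\tau_i\zeta_i^{p^r-1}\in A\subset\Omega .$$
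Map $\operatorname{inf}g_{i,r}$ to $\widetilde E\wedge Y_{r+1}$, and add the class supplied by Lemmas 4.2 and 5.1. This does not change $\Phi^K$ for $K\supset C_{p^2}$. The resulting class $\gamma$ satisfies
$$\Phi\gamma=h_iN_i^{p^r-1}=t^{p^r(p-1)(p^i-1)}\big(\tau_i\zeta_i^{p^{r+1}-1}+O(t)\big).$$
Lemma 5.2 now gives $g_{i,r+1}$, in the required degree and with all three properties. ∎

## 6. Proof of Theorem A

Let $\xi_{i,r}=\partial g_{i,r}\in\pi^{\mathbb O}_{W_{i,r}}(\mathbf Z\wedge\mathbf Z)$. This is the restriction of $g_{i,r}$ along $S^0\to M_r$. Applying $\beta$ to Proposition 5.3 shows that $\xi_{i,r}|_\Gamma$ reduces to $\zeta_i^{p^r}$, and that
$$\Phi\xi_{i,0}=d_i,\qquad\Phi\xi_{i,r+1}=N_i^{p^r}.$$

For $m=\sum c_jp^j$ with $r=v(m)$, define
$$g_i(m)=g_{i,r}\,\xi_{i,r}^{c_r-1}\prod_{j>r}\xi_{i,j}^{c_j}\colon\ S^{W_i(m)}\wedge M_r\longrightarrow\mathbf Z\wedge\mathbf Z .$$
Use the unit on each $S^0$, multiply over $i$, and extend $\mathbf Z$-linearly. This defines $f$. By Lemma 2.1(a), it suffices to prove that $\Phi^Kf$ is an equivalence for every finite $p$-group $K\subset\mathbb O$.

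**Step 1: $f$ is a $\Gamma$-equivalence.** Rationally, both sides reduce to their unit summands. So it suffices to check modulo $p$.

Over $\Gamma$ we have $\mathbf B_r=\mathbf Z/p$. Hence $\mathbf F\wedge\Sigma^{-1}M_r=F_{\mathbf Z}(\mathbf B_r,\mathbf F)$ is free over $\mathbf F$ on $\iota_r$ and $\beta\iota_r$. The map $g_i(m)$ sends these two classes to $\tau_i\zeta_i^{m-1}$ and $\zeta_i^m$. Thus $f/p$ takes a basis to the monomial basis of $A$.

**Step 2: $\Phi f$ is an equivalence of $\Gamma$-spectra.** The $\Phi\mathbf Z$-module $\Phi(\mathbf Z\wedge\Sigma^{-1}M_r)$ is dual to $\Phi\mathbf B_r$. The latter is free on $s,b$ if $r=0$, and on $s,1$ if $r\geq1$. The map defined by $g_i(m)$ sends the dual basis to the two coefficients of $\Phi g_i(m)$ in (3.4).

If $m=pc+k$ with $1\le k\le p-1$, then
$$\Phi g_i(m)=z_id_i^{k-1}N_i^c=s\cdot N_i^cd_i^k-b\cdot N_i^cd_i^{k-1}\hat y_{i-1}.$$
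If $m=p(c+1)$, then
$$\Phi g_i(m)=h_iN_i^c=s\cdot N_i^{c+1}+1\cdot N_i^c\hat h_i .$$
Together with $1$, these coefficients run exactly once through $\mathcal S_i$, up to sign. By Proposition 4.1(a), $\Phi f$ takes a $\Lambda$-basis to a $\Lambda$-basis.

Steps 1 and 2 cover every $p$-subgroup not containing $C_{p^2}$, since each is conjugate to $1$, $\Gamma$, $C$ or $D$.

**Step 3: induction on $|K|$.** Let $K$ be a $p$-group containing $C_{p^2}$. By Lemma 2.2(c), $\Phi^K$ kills every summand of $X$ involving an index $m$ prime to $p$.

For the other indices, $M_{v(pm)}=\psi^*M_{v(m)}$, and $W_i(pm)-\psi^*W_i(m)$ is a multiple of $\lambda_0$. Reindexing by $m\mapsto pm$ therefore gives $\Phi^K\psi^*X\simeq\Phi^KX$.

Proposition 5.3(3) and multiplicativity of inflation give $\Phi^Kg_i(pm)=\Phi^K(\operatorname{inf}g_i(m))$. So the square
$$\begin{array}{ccc}\Phi^K\psi^*(\mathbf Z\wedge X)&\xrightarrow{\ \Phi^K\psi^*f\ }&\Phi^K\psi^*(\mathbf Z\wedge\mathbf Z)\\ \downarrow&&\downarrow\\ \Phi^K(\mathbf Z\wedge X)&\xrightarrow{\ \Phi^Kf\ }&\Phi^K(\mathbf Z\wedge\mathbf Z)\end{array}$$
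commutes up to homotopy, as one checks on each wedge summand of $X$. The vertical maps are equivalences by Lemma 2.1(b). The top map is $\Phi^{\psi(K)}f$, which is an equivalence by induction because $|\psi(K)|=|K|/p$. Hence so is $\Phi^Kf$.

The mod $p$ statement follows from $\mathbf F=\mathbf Z\wedge S/p$ and $\mathbf F\wedge S/p\simeq\mathbf F\wedge(S^0\vee S^1)$. ∎

## 7. Consequences

### Proof of Theorem B

The summand of $X$ indexed by $\mathbf m$ is $S^{W(\mathbf m)}\wedge M_{r_1}\wedge\dots\wedge M_{r_l}$.

(1) Put $Q=\mathbf Z\wedge M_r\simeq\Sigma^{\delta_r}H\underline B_r$. It suffices to prove
$$Q\wedge M_{r'}\simeq Q\vee\Sigma^{1+\delta_{r'}}Q\qquad(r'\ge r).$$

Suppose $r'>r$. By Lemma 2.2(a) and (c), the map $Q\wedge_{\mathbf Z}\upsilon_{r'}$ is an equivalence on all geometric fixed points. It identifies the action of $\theta_{r'}$ on $Q$ with multiplication by $p$. This is null on $H\underline B_r$, which gives the splitting.

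Suppose $r'=r$. The two cells of $Q$ give a $\Sigma_2$-equivariant filtration of $Q\wedge_{\mathbf Z}Q$ with quotients
$$\mathbf Z,\qquad\Sigma^{1+\delta_r}\mathbf Z\vee\Sigma^{1+\delta_r}\mathbf Z,\qquad\Sigma^{2+2\delta_r}\mathbf Z .$$
The transposition acts trivially on the first and interchanges the summands of the second. It acts by $-1$ on the third, since $\pi_0^G\mathbf Z$ is detected on underlying spectra. As $2$ is invertible, the composite
$$Q\to Q\wedge_{\mathbf Z}Q\to(Q\wedge_{\mathbf Z}Q)_{h\Sigma_2}$$
is an equivalence on filtration quotients. So the first map splits, and its cofiber is $\Sigma^{1+\delta_r}Q$.

(2) Put $K=C_{2^{r+1}}$. The map $\theta_r$ is the unreduced suspension of $\mathbb T/C_{2^r}\to\mathbb T/K$. Since $\lambda_{r+1}$ is trivial on $K$, we get an equivalence of $\mathbb T$-spectra
$$M_r\simeq\mathbb T_+\wedge_KS^{\sigma_r-1}.$$
Apply this to the first factor $M_{r_1}$. By the projection formula, we need only identify the other factors over $K$.

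If $r'>r$, then $\theta_{r'}$ restricts to $2$. So $\mathbf F\wedge M_{r'}\simeq\mathbf F\wedge(S^0\vee S^1)$ over $K$.

The restriction of $M_r$ to $K$ is the mapping torus of a self-equivalence of $S^{\sigma_r-1}$. This self-equivalence becomes the identity after smashing with $\mathbf F$, because $\pi_0^K\mathbf F=\mathbb F_2$. So $\mathbf F\wedge M_r\simeq\mathbf F\wedge S^{\sigma_r-1}\wedge(S^0\vee S^1)$ over $K$. Substituting into Theorem A proves (2). ∎

### Proof of Theorem C

Suppose a Sylow subgroup $P$ has order at most $2$. There is a retraction $G\to P$; when $|P|=2$, take the sign of the regular permutation representation. Inflate the Milnor or Hu–Kriz basis along it. This gives a map from a free module to $\mathbf F\wedge\mathbf F$ that is a $P$-equivalence. By Lemma 2.1(a) it is a $G$-equivalence. Thus (3) implies (1), which implies (2).

Projectivity passes to subgroups. It remains to rule it out for $C_p$ with $p$ odd, for $C_4$, and for $C_2\times C_2$. Let $G$ be one of these groups, and suppose that $R=\mathbf F\wedge\mathbf F$ is projective.

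The underlying group $\pi_{2p-2}R$ is $\mathbb F_p$. So for some free summand $T=\mathbf F\wedge G_+\wedge_KS^V$, there is a composite $R\to T\to R$ that is nonzero on this group. The trivial module is then a summand of $\mathbb F_p[G/K]$, which forces $K=G$. The composite $T\to R\to T$ is nonzero, hence is a unit in $\pi_0^G\mathbf F=\mathbb F_p$. Thus $\Sigma^V\mathbf F$ is a retract of $R$, with $\dim V=2p-2$.

Restrict to any cyclic subgroup, and repeat this argument with the decomposition of Theorem A. Only one summand has underlying homotopy in degree $2p-2$. So $\Sigma^V\mathbf F$ is a retract of
$$\mathbf F\wedge S^{W_{1,0}}\wedge M_0 .$$
For $G=C_4$ this contradicts $\Phi^{C_4}M_0=0$.

Now let $C$ be any subgroup of order $p$. The spectrum $\Phi^C(S^{W_{1,0}}\wedge M_0)$ is $S^2\vee S^1$, so $\dim V^C$ is $1$ or $2$. If it were $2$, then $S^V$ and $S^{W_{1,0}}$ would be $p$-locally equivalent over $C$. Then $\mathbf F$ would be a retract of $\mathbf F\wedge M_0$, and by duality of $\Sigma^{-1}\mathbf B_0/p$. This contradicts $\mathbf B_0^C=0$. Hence $\dim V^C=1$.

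For odd $p$ this is impossible, because $\dim V-\dim V^C$ is even. For $G=C_2\times C_2$, summing over the three subgroups of order two gives
$$3=\sum_C\dim V^C=\dim V+2\dim V^G=2+2\dim V^G,$$
which is also impossible. ∎

### The Adams spectral sequence

Hill grades homology on the induced spheres $G_+\wedge_KS^V$. Theorem C shows that these rarely suffice to make $\mathbf F\wedge\mathbf F$ projective. Theorem A tells us what to add.

Let $G\subset\mathbb O$ be finite. Let $\mathcal G$ be the full subcategory of the homotopy category of $G$-spectra whose objects are finite wedges of smash products of induced spheres and the $M_r$. It is closed under duals. Give the abelian category of additive presheaves on $\mathcal G$ the Day convolution product, and put $\pi_{\mathcal G}Y=[-,Y]^G$.

**Corollary 7.1.** *The pair $(\pi_{\mathcal G}\mathbf F,\pi_{\mathcal G}(\mathbf F\wedge\mathbf F))$ is a flat Hopf algebroid in this category. For every $G$-spectrum $Y$, the $\mathbf F$-based Adams spectral sequence has*
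$$E_2^{n,V}=\operatorname{Ext}^n_{\pi_{\mathcal G}(\mathbf F\wedge\mathbf F)}\big(\pi_{\mathcal G}(\Sigma^V\mathbf F),\ \pi_{\mathcal G}(\mathbf F\wedge Y)\big),$$
*where Ext is taken in comodules.*

*Proof.* For $P\in\mathcal G$, tensoring with the representable presheaf $\pi_{\mathcal G}P$ is precomposition with $P^\vee\wedge-$. It is therefore exact, and $\pi_{\mathcal G}P\otimes\pi_{\mathcal G}Y\cong\pi_{\mathcal G}(P\wedge Y)$.

By Theorem A and symmetry, $\mathbf F\wedge\mathbf F$ is a wedge of modules $\mathbf F\wedge P$ for either module structure. This gives flatness and the Künneth isomorphism
$$\pi_{\mathcal G}(\mathbf F\wedge\mathbf F)\otimes_{\pi_{\mathcal G}\mathbf F}\pi_{\mathcal G}(\mathbf F\wedge Y)\cong\pi_{\mathcal G}(\mathbf F\wedge\mathbf F\wedge Y).$$
As in Adams's classical argument, this defines the Hopf algebroid and identifies the $E_1$-term with the cobar complex. That complex computes the stated Ext groups, because $\pi_{\mathcal G}(\Sigma^V\mathbf F)$ is projective over $\pi_{\mathcal G}\mathbf F$. ∎
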